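# On M-Algebras with Exact Symmetries, and the Recovery of Volume Preserving Diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Nambu bracket of any closed oriented manifold of dimension $M\ge2$ is shown to be a $C^\infty$-limit of finite dimensional $M$-algebras with positive definite invariant metric, whose exact derivations converge to all divergence-free vector fields. The light-cone $M$-brane therefore has finite dimensional analogues with a compact gauge group that recover the full volume preserving symmetry. This answers a question raised by Hoppe in 1996. Every embedded solution of the continuum constraints is a limit of exact solutions of the finite dimensional ones.

## 1. Introduction

The matrix model of the relativistic membrane is useful largely because a symmetry survives the truncation: area preserving diffeomorphisms are replaced by $SU(N)$. Hoppe [1] asked for which dimensions $M$ of the extended object something similar can happen. He constructed finite dimensional analogues of the Nambu bracket of $T^M$, and found that for $M>2$ the natural candidates for symmetry generators fail.

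This obstruction turns out to depend on the form assumed for the algebras. For every $M\ge 2$ and every closed oriented topology, we obtain:

— finite dimensional $M$-algebras whose brackets converge to the Nambu bracket, with all derivatives, on all smooth functions;

— compact groups of exact automorphisms, whose generators have as limits precisely the divergence-free vector fields, those with non-zero flux included;

— exact Gauss constraints, whose solutions approximate every embedded physical state.

The fundamental identity holds only in the limit, which for $M>2$ is unavoidable (Section 7). The algebras are very large, and convergence of the time evolution over a fixed interval is not claimed.

## 2. M-branes and Their Finite Dimensional Analogues

Let $\Sigma$ be a closed connected manifold of dimension $M\ge2$ with volume form $\rho$. Write $C^\infty$ for its smooth real functions, $\langle f,g\rangle=\int fg\,\rho$, and $\mathfrak X$ for its divergence-free vector fields. The Nambu bracket [2] is defined by $df_1\wedge\dots\wedge df_M=\{f_1,\dots,f_M\}\rho$. The light-cone Hamiltonian and constraints are

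$$H=\tfrac12\sum_{i=1}^d\|p_i\|^2+\tfrac12\sum_{i_1<\dots<i_M}\|\{x_{i_1},\dots,x_{i_M}\}\|^2,\tag{1}$$

$$K(\xi):=\sum_i\langle p_i,\xi x_i\rangle=0\qquad(\xi\in\mathfrak X).\tag{2}$$

A finite dimensional Euclidean space $V_n$ with an antisymmetric $M$-linear bracket gives the analogues

$$H_n=\tfrac12\sum_i\|p_i\|^2+\tfrac12\sum_{i_1<\dots<i_M}\|[x_{i_1},\dots,x_{i_M}]_n\|^2,\qquad K_n(A)=\sum_i\langle p_i,Ax_i\rangle.\tag{3}$$

The first question in [1, Section 2] is whether the structure constants can converge. The second is for which $M$ there are generators $K_n$ that leave $H_n$ invariant and recover all of (2) as $n\to\infty$.

For $M=2$ there is the matrix regularisation [3], [4]. For $M>2$, the first question was answered on tori in [1], and again by Ashwinkumar, Schmidt and Tan [5], whose matrix model has a reduced gauge symmetry. Awata, Li, Minic and Yoneya [6] found finite brackets with many derivations, but no limit giving the Nambu bracket. A recent consistent truncation of the M5-brane [7] has no parameter that can be sent to infinity. On the negative side, Lecomte and Roger [8] proved formal rigidity of the Lie algebra of divergence-free fields. We know of no earlier positive answer to the second question for any $M>2$.

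**Theorem.** *There are finite dimensional subspaces $V_n\subset C^\infty$, with orthogonal projections $P_n$, each carrying an $M$-linear bracket $[\cdots]_n$, a bilinear product $\circ_n$, a compact connected group $G_n\subset SO(V_n)$ with Lie algebra $\mathfrak g_n$, and a continuous linear map $D_n:\mathfrak X\to\mathfrak g_n$, such that:*

*(a) $\langle v_0,[v_1,\dots,v_M]_n\rangle$ is totally antisymmetric, and $\langle v_0,v_1\circ_nv_2\rangle$ is totally symmetric;*

*(b) $G_n$ acts by automorphisms of both operations;*

*(c) for all smooth functions and all $\xi\in\mathfrak X$, in the $C^\infty$-topology,*

$$\begin{aligned}P_nf&\to f,&[P_nf_1,\dots,P_nf_M]_n&\to\{f_1,\dots,f_M\},\\ D_n(\xi)P_nf&\to\xi f,&P_nf_1\circ_nP_nf_2&\to f_1f_2 .\end{aligned}\tag{4}$$

By the Banach–Steinhaus theorem, the maps in (4) are equicontinuous. Their arguments may therefore be replaced by convergent sequences, and arbitrarily nested expressions converge. For instance, $[D_n(\xi),D_n(\xi')]P_nf\to[\xi,\xi']f$.

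Both questions are thereby answered. Given an orthonormal basis of smooth functions, orthonormalising their projections yields convergent structure constants. Every $K_n(A)$ with $A\in\mathfrak g_n$ Poisson-commutes exactly with $H_n$. Along $C^\infty$-convergent sequences of phase space points, $H_n\to H$ and $K_n(D_n(\xi))\to K(\xi)$.

The proof occupies Sections 3–5. A plain truncation breaks the symmetry, but only among high modes. We restore it by tensoring with a space of functions that depend on the structure constants. This space has to contain a vector that is almost invariant and still singles out the correct structure constants. That vector will be an invariant one plus a tiny Gaussian. The operations must amplify the Gaussian, and the main task is to make the resulting large terms cancel.

## 3. Truncated Nambu Algebras

We first need a substitute for trigonometric polynomials. On $T^M$, Fourier truncation gives the following lemma directly.

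**Lemma 1.** *There are subspaces $\mathcal A_1\subsetneq\mathcal A_2\subsetneq\cdots$ of $C^\infty$, an integer $c\geq1$, and continuous linear maps $\xi\mapsto\xi_n$ of $\mathfrak X$ into itself, such that:*

*(i) $\dim\mathcal A_k\le(k+1)^c$, and the product and the bracket of elements of $\mathcal A_k$ lie in $\mathcal A_{ck}$;*

*(ii) an orthonormal basis $Y_1,Y_2,\dots$ adapted to this filtration is complete, and the norms $(\sum_a a^{2s}\langle f,Y_a\rangle^2)^{1/2}$ define the $C^\infty$-topology;*

*(iii) $\xi_n\to\xi$, and $\xi_n\mathcal A_k\subset\mathcal A_{k+n}$.*

*Proof.* By the Nash–Tognoli theorem [9], $\Sigma$ is diffeomorphic to a non-singular real algebraic set, with ambient coordinates $\varphi^i$. Volume forms with the same orientation and total volume are diffeomorphic [10]. After a dilation we may thus take $\rho$ to be the induced volume form.

Let $F$ be a list of generators of the ideal of $\Sigma$, and put $S=dF^T dF$. On $\Sigma$ one has $\det(t-S)=t^M\sum_jc_jt^j$ with $c_0$ nowhere zero. The orthogonal projection onto the tangent space is $\Pi=\sum_jc_jS^j/c_0$. Put $\nabla_i=\sum_j\Pi_{ij}\partial_j$, and let $\tau_I$ be the components of the unit tangent $M$-vector.

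The Poincaré duals of finitely many embedded circles span $H^{M-1}(\Sigma,\mathbb R)$. Their normal bundles are trivial, so these classes are pulled back from $S^{M-1}$ by collapse maps. Approximating those maps gives polynomial maps $\psi_j:\Sigma\to\mathbb R^M\setminus0$. The pull-backs $\varpi_j$ of the area form by $\psi_j/|\psi_j|$ then span $H^{M-1}$.

Let $\mathcal A_k$ consist of the polynomials of degree at most $k$ in the functions $\varphi^i$, $1/c_0$, $\tau_I$, $1/|\psi_j|$. Their union is preserved by the $\nabla_i$. For $\tau_I$ this holds because $\tau_I\tau_J$ is a minor of $\Pi$, and $\nabla_i\tau_I=\sum_J\tau_J\nabla_i(\tau_I\tau_J)$. Hence each $\nabla_i$ raises degrees by a bounded amount. Since

$$\{f_1,\dots,f_M\}=\sum_I\tau_I\det(\nabla_{i_j}f_l),$$

the degree of a bracket exceeds the sum of the degrees by at most a constant. This proves (i).

The generators embed $\Sigma$ as a smooth compact submanifold lying in an algebraic variety of the same dimension. On such a submanifold, polynomials of degree $k$ satisfy the tangential Markov inequality $\sup|\nabla f|\le Ck\sup|f|$ [11]. It implies $\sup|f|\le Ck^{M/2}\|f\|$ on $\mathcal A_k$, and by iteration $\|f\|_{C^s}\le C_sk^{s+M/2}\|f\|$. For arbitrary smooth $f$, Jackson's theorem, applied to an extension, gives $\operatorname{dist}(f,\mathcal A_k)\le C_sk^{-s}\|f\|_{C^s}$. The degree $|a|$ of $Y_a$, meaning the least $k\ge1$ with $Y_a\in\mathcal A_k$, satisfies $|a|\le a\le(|a|+1)^c$. This proves (ii).

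By Hodge theory,

$$\iota_\xi\rho=\sum_{|I|=M-2}dg_I\wedge d\varphi^I+\sum_jt_j\varpi_j,$$

with functions $g_I$ and numbers $t_j$ depending linearly and continuously on $\xi$. The vector fields belonging to the $\varpi_j$ preserve $\bigcup\mathcal A_k$, so they raise degrees by a bounded amount. Define $\xi_n$ by projecting each $g_I$ onto $\mathcal A_{n-c'}$, for a sufficiently large constant $c'$, and put $\xi_n=0$ for $n\le c'$. This proves (iii). ∎

From now on all objects depend on a large integer $n$. **The numbers $C$ and $s'$ may change from line to line, and may depend on fixed exponents such as $s$ and on a fixed $\xi$, but never on $n$.**

For spaces with increasing norms $\|\cdot\|_s$, $s=0,1,\dots$, call a multilinear map $T$ *bounded* if for every $s$

$$\|T(v_1,\dots,v_k)\|_s\le C\|v_1\|_{s'}\cdots\|v_k\|_{s'} .\tag{5}$$

Write $T=O(\varepsilon_n)$ if $T/\varepsilon_n$ is bounded. Two families of norms are *equivalent* if the identity is bounded in both directions. A norm $\|\cdot\|$ without index is the Hilbert norm.

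A *scale* is given by an orthonormal basis and weights $\omega_i\ge1$, with $\sum\omega_i^{-k}\le C$ for some fixed $k$. It consists of the vectors for which all the norms $\|v\|_s^2=\sum\omega_i^{2s}v_i^2$ are finite. These norms are equivalent to $\sup\omega_i^s|v_i|$ and to $\sum\omega_i^s|v_i|$. A map between scales is therefore bounded exactly when its matrix elements satisfy, for every $s$,

$$|T_{i_0i_1\cdots i_k}|\le C\,\omega_{i_0}^{-s}(\omega_{i_1}\cdots\omega_{i_k})^{s'} .\tag{6}$$

In particular, tensor products of bounded maps are bounded when weights are multiplied. By Lemma 1, $C^\infty$ is a scale with weights $a$.

Now put

$$L=3cn^4,\qquad U=\mathcal A_L,\qquad G=SO(U),\qquad\mathcal T={\textstyle\bigwedge}^{M+1}U\oplus S^3U,$$

and $N=2\dim\mathcal T\,(\dim\mathcal T+1)$. Then $N\geq n^2$, and $N$ grows at most polynomially. Fix an integer $\kappa$ with $N^2\le n^{\kappa-2}$ for all large $n$, and set

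$$\Lambda=\exp n^{\kappa-2},\qquad\delta=\Lambda^{-n},\qquad\Gamma=\Lambda^{n^2}=\exp n^\kappa,\qquad r=\Gamma^{1/N}.\tag{7}$$

For each fixed $s\geq1$,

$$(sN)^{sN}\le C\Lambda,\qquad\delta\Lambda^s\to0,\qquad\delta^{-1}\le\Gamma,\qquad1\le r\le\Lambda.\tag{8}$$

Let $P$ be the orthogonal projection onto $U$, and let $X=P\xi_nP\in\mathfrak{so}(U)$. Let $\mu\in\mathcal T$ be the pair of forms $\langle f_0,\{f_1,\dots,f_M\}\rangle$ and $\langle f_0,f_1f_2\rangle$, restricted to $U$. We also write $\mu$ for either of the corresponding operations on $U$. Make $U$ a scale with the weights

$$w_a=a\exp(\ell_a^\kappa),\qquad\ell_a=\min(\lfloor|a|/n\rfloor,n).\tag{9}$$

Thus $a\le w_a\le\Gamma^2$. Moreover $w_a=a$ for $a<n$, and $w_a\ge\Gamma$ for $|a|\ge n^2$.

*The maps $\mu$ and $X$ are bounded for these weights.* Indeed, they satisfy (6) with the weights $a$, by continuity on $C^\infty$. For a non-zero matrix element, Lemma 1 gives $\ell_{a_0}\le c(1+\max_{i\ge1}\ell_{a_i})$. Hence $\ell_{a_0}^\kappa\le(2c)^\kappa(1+\max_{i\geq1}\ell_{a_i}^\kappa)$, so the exponential factors in (9) preserve (6).

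The space $\mathcal T$ has an orthonormal basis $\epsilon_\alpha$ of antisymmetrised, respectively symmetrised, products of the $Y_a$. Let $|\alpha|$ be the *second largest* of the degrees of the factors, counted with multiplicity. The failure of invariance is confined to large $|\alpha|$:

$$(X\mu)_\alpha=0\qquad\text{if }|\alpha|<2n^4 .\tag{10}$$

To see this, use the invariance of the untruncated forms under $\xi_n$. It expresses $(X\mu)_\alpha$ as a sum of terms in which one factor $Y_{a_i}$ is replaced by $(1-P)\xi_nY_{a_i}$. Such a term vanishes unless $|a_i|>L-n$. It also vanishes unless the bracket or product of the other factors leaves $U$, which requires $|a_j|>L/c$ for some $j\ne i$.

## 4. Structure Constants as Coordinates

Letting structure constants vary under an orthogonal group is the idea of Sasakura's tensor models [12], where they are the dynamical variables. Replacing divergence-free fields by skew matrices is familiar from fluid dynamics [13]. Here the structure constants will be arguments of auxiliary functions, so that the final bracket is fixed and the Hamiltonian keeps the form (3).

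Let $\sigma$ be the diagonal map of $\mathcal T$ with entries $\sigma_\alpha=\Lambda^{\min(|\alpha|/n-2n^3,\,0)}$. Then

$$\sigma_\alpha\le1,\qquad\text{and}\qquad\sigma_\alpha\le\Gamma^{-n}\quad\text{if }|\alpha|<n^2 .\tag{11}$$

Define an affine action $k\mapsto\hat k$ of $G$ on $\mathcal T$ by $k(\mu+\sigma b)=\mu+\sigma\hat k(b)$. The generator belonging to $X$ is

$$\hat X(b)=\sigma^{-1}X\sigma b+\sigma^{-1}X\mu .\tag{12}$$

Its coefficients are at most $C\Lambda^2$. Indeed, $X$ and $\mu$ have polynomial size in $n$, the map $X$ changes $|\alpha|$ by at most $n$, and $\sigma^{-1}X\mu=X\mu$ by (10).

Consider all pairs $(A,\tilde A)$ of affine maps of $\mathcal T$, written as square matrices with last row $(0,\dots,0,1)$. Use the coordinates

$$z=r(A-1,\tilde A-1)\in\mathbb R^N,$$

and let $G$ act by $(A,\tilde A)\mapsto(\hat kA,\tilde A\hat k^{-1})$. This is an affine action of a compact group, so it preserves $dz$. The vector field of $X$ is affine in $z$, with coefficients at most $C\Lambda^3$. With the linear function $b(z)=A(0)$, put

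$$y(z)=\mu+\sigma b(z),\qquad\text{so that}\qquad y(kz)=k\,y(z).\tag{13}$$

Pairs of affine maps are used because they admit an invariant notion of closeness adapted to these coordinates. Fix a smooth function $\theta$ with $\theta=1$ on $(-\infty,\frac18]$, $\theta=0$ on $[\frac14,\infty)$, and $|\theta^{(j)}|\le(Cj)^{2j}$ for $j\geq1$. With Frobenius norms, define

$$\phi(z,z')=\theta\big(|\tilde AA-1|^2+|\tilde AA'-1|^2+|\tilde A'A-1|^2+|\tilde A'A'-1|^2\big).$$

This kernel is symmetric and $G$-invariant, and

$$\phi=1\ \text{ if }|z|,|z'|\le r/20,\qquad1+|z'|\le CNr(1+|z|)\ \text{ on }\operatorname{supp}\phi.\tag{14}$$

The second statement follows from $A'=A(\tilde AA)^{-1}(\tilde AA')$ and $\tilde A'=(\tilde A'A)(\tilde AA)^{-1}\tilde A$, which give $|A'|\le3|A|$ and $|\tilde A'|\le3|\tilde A|$.

Let $E=\mathbb R\oplus\mathcal S(\mathbb R^N)$, with elements $u=(t,v)$ and $\|u\|^2=t^2+\int v^2$. The group $G$ acts orthogonally, fixing $t$ and substituting in the Schwartz function $v$. It preserves the functional

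$$\lambda(u)=\int v\,dz-\delta t .$$

We use two families of norms:

$$|u|_s=|t|+\Lambda^s\max_{|\beta|\le sN}\sup_z(1+|z|)^{sN}|\partial^\beta v|,\qquad\|u\|_s=|u|_s+\Gamma^s|\lambda(u)|.\tag{15}$$

Boundedness on $E$ refers to the second family unless stated otherwise. Since $\int(1+|z|)^{-2N}dz\le C$,

$$\|u\|+|\lambda(u)|\le C|u|_2,\qquad\|u\|_s\le C\Gamma^s|u|_{s+2}.\tag{16}$$

Let $\gamma=(2\pi)^{-N/2}e^{-|z|^2/2}$, and let $e$ be the unit vector in the direction of $(1,\delta\gamma)$. Note that $\lambda(e)=0$.

**Lemma 2.** *The norms $\|\cdot\|_s$ on $E$ are equivalent to those of a scale with orthonormal basis $e_0=e,e_1,e_2,\dots$ and weights $\nu_0=1$, $\nu_j\ge\Lambda$ for $j\ge1$.*

*Proof.* Let $\gamma_\beta$ be the normalised Hermite functions, and put $\Lambda_k=\Lambda(1+k)^N$. Then

$$|(0,\gamma_\beta)|_s\le C\Lambda_{|\beta|}^{s'},\qquad|\langle v,\gamma_\beta\rangle|\le C\Lambda_{|\beta|}^{-s}|u|_{s'}.\tag{17}$$

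For the first inequality, express $z_j$ and $\partial_j$ by ladder operators and use $\sup|\gamma_\beta|\le1$. For the second, use $(|z|^2-\Delta)\gamma_\beta=(2|\beta|+N)\gamma_\beta$ and move $sN$ powers of this operator onto $v$. In both cases the combinatorial factors are at most $(sN)^{CsN}$, and (8) absorbs them. Thus the norms $|\cdot|_s$ are equivalent to the scale with basis $(1,0)$, $(0,\gamma_\beta)$ and weights $1$, $\Lambda_{|\beta|}$.

Let $F_k$ be spanned by $(1,0)$ and the $(0,\gamma_\beta)$ with $|\beta|\le k$. Put

$$E_k=F_k\cap\ker\lambda\quad\text{if }\Lambda_k<\Gamma,\qquad E_k=F_k\quad\text{otherwise}.$$

Then $E_0=\mathbb Re$. Choose an orthonormal basis adapted to this filtration, and give the new vectors in $E_k$, $k\ge1$, the weight $\Lambda_k$. Since $\dim E_k\le\Lambda_k$, this defines a scale.

We have $\|e\|_s\le C$, because $\delta\Lambda^{s'}\to0$. A unit vector $u\in E_k$ has $\|u\|_s\le C\Lambda_k^{s'}$ by (16) and (17), since either $\lambda(u)=0$ or $\Gamma\le\Lambda_k$. This bounds $\|\cdot\|_s$ by the norms of the new scale.

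For the converse it suffices, as $\Lambda_{k+1}\le\Lambda_k^2$, to prove

$$\operatorname{dist}(u,E_k)\le C\Lambda_k^{-s}\|u\|_{s'}.\tag{18}$$

The orthogonal projection $u_k$ of $u$ onto $F_k$ satisfies $|u-u_k|_2\le C\Lambda_k^{-s}|u|_{s'}$. This settles the case $\Lambda_k\ge\Gamma$. If $\Lambda_k<\Gamma$, then $u_k-\lambda(u_k)(0,\gamma)$ lies in $E_k$, and

$$|\lambda(u_k)|\le\Gamma^{-s}\|u\|_s+C|u-u_k|_2\le C\Lambda_k^{-s}\|u\|_{s'} .$$

Since $\|\gamma\|\le1$, (18) follows. ∎

We now define operations on $E$. Fix $q\ge3$; the cases needed are $q=M+1$ and $q=3$. The polynomial

$$h(t,v)=\int_0^v\big(t+\delta(v-\zeta)\big)^{q-2}\zeta\,d\zeta$$

is homogeneous of degree $q$, is divisible by $v^2$, and satisfies

$$\partial_vh-\delta\,\partial_th=t^{q-2}v .\tag{19}$$

Write $\phi_{ij}=\phi(z_i,z_j)$ and

$$\phi_{123}=\tfrac12\big(\phi_{12}\phi_{23}+\phi_{23}\phi_{31}+\phi_{31}\phi_{12}-\phi_{12}\phi_{23}\phi_{31}\big).$$

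This kernel is symmetric and invariant, and

$$\phi_{123}=\tfrac12(\phi_{12}+\phi_{13})\qquad\text{whenever }\phi_{23}=1.\tag{20}$$

For an affine function $\eta$ on $\mathbb R^N$, put

$$\Phi_2^\eta(v)=\iint\eta(z_1)\phi_{12}\,v(z_1)v(z_2),\qquad\Phi_3^\eta(v)=\iiint\eta(z_1)\phi_{123}\,v(z_1)v(z_2)v(z_3),$$

$$\chi_\eta(t,v)=\int\eta\,h(t,v)\,dz+\frac1q\Big(3t^{q-2}\Phi_2^\eta(v/\delta)-2t^{q-3}\Phi_3^\eta(v/\delta)\Big).\tag{21}$$

The last combination imitates the polynomial $3x^2-2x^3$, which is stationary at $x=1$ and is commonly used to improve approximate idempotents [14].

The function $\chi_\eta$ is a homogeneous polynomial of degree $q$ on $E$, and is linear in $\eta$. Let $B_\eta$ be the symmetric $(q-1)$-linear map with $B_\eta(u,\dots,u)=\nabla\chi_\eta(u)$. Then $\langle u_0,B_\eta(u_1,\dots,u_{q-1})\rangle$ is totally symmetric.

**Lemma 3.** *For $\eta=1$, and uniformly for the components $\eta=b_\alpha$ of $b(z)$, the map $B_\eta$ takes values in $E$ and*

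$$\|B_\eta(u_1,\dots,u_{q-1})\|_s\le C\,\Gamma^{s'}\prod_i\|u_i\|_{s'} .\tag{22}$$

*Moreover, $B_1$ is bounded, and $\langle e,B_1(e,\dots,e)\rangle\to1$. The operator $X^E$ by which $X$ acts on $E$ is bounded.*

*Proof.* By Leibniz' rule and (8), pointwise products, multiplication by $\eta$, and integration are bounded for the norms $|\cdot|_s$.

The remaining terms of $B_\eta$ are integrals against $\eta\phi_{12}$ or $\eta\phi_{123}$, with at most one variable left free. Since $\phi$ is $\theta$ composed with a quartic polynomial, the chain rule and (8) give

$$|\partial^\beta\phi(z,z')|\le C\Lambda(1+|z|+|z'|)^{3sN}\qquad(|\beta|\le sN).$$

On the support of either kernel, any two variables are linked by at most two applications of (14). A factor $(1+|z_i|)^{CsN}$ in the free variable can thus be transferred to an integration variable, at the cost $(CNr)^{2CsN}\le C\Gamma^{s'}$. Together with $\delta^{-1}\le\Gamma$ and (16), this proves (22).

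To remove the factor $\Gamma^{s'}$ when $\eta=1$, write $\chi_1=\chi^0+\chi'$ with

$$\chi^0=t^q/q+\int h(t,v)\,dz,$$

and correspondingly $B_1=B^0+B'$. The map $B^0$ involves only products, integrals and non-negative powers of $\delta$, so it is bounded for $|\cdot|_s$. By (19),

$$\lambda(\nabla\chi^0(u))=\int\partial_vh-\delta\Big(t^{q-1}+\int\partial_th\Big)=t^{q-2}\lambda(u).\tag{23}$$

Polarising (23) shows that $B^0$ is also bounded for $\|\cdot\|_s$.

Next let $E^{\rm in}$ be the subspace of those $u\in\ker\lambda$ for which $v$ is supported in $|z|\le r/20$. We claim that *$B'$ vanishes when all its arguments lie in $E^{\rm in}$.* For such $u$, put $\tilde v=v/\delta$, so that $\int\tilde v=t$, and put $\Psi(z)=\int\phi(z,z')\tilde v(z')dz'$. By (14) and (20), at $\tilde v$ one has

$$\Phi_2^1=t^2,\qquad\Phi_3^1=t^3,\qquad\nabla\Phi_2^1=2\Psi,\qquad\nabla\Phi_3^1=3t\Psi .$$

The last two identities hold on all of $\mathbb R^N$. Consequently

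$$q\delta\,\nabla_v\chi'=6t^{q-2}\Psi-6t^{q-2}\Psi=0,\qquad q\,\partial_t\chi'=\big(3(q-2)-2(q-3)-q\big)t^{q-1}=0 .$$

The claim follows by polarisation.

Every $u\in E$ is close to $E^{\rm in}$. With $\vartheta(z)=\theta(100|z|^2/r^2)$, write $u=u^{\rm in}+u^{\rm out}$, where

$$u^{\rm in}=\Big(\delta^{-1}\!\int\vartheta v,\ \vartheta v\Big)\in E^{\rm in},\qquad u^{\rm out}=\Big(\delta^{-1}\Big(\int(1-\vartheta)v-\lambda(u)\Big),\ (1-\vartheta)v\Big).$$

The derivatives of $\vartheta$ of order at most $sN$ are at most $C\Lambda$. On the support of $1-\vartheta$ one has $|z|\ge r/30$, so $(1+|z|)^{-jN}\le C\Lambda\Gamma^{-j}$. Also $\lambda(u^{\rm out})=\lambda(u)$, and $|\lambda(u)|\le\Gamma^{-j}\|u\|_j$. Since $j$ is arbitrary and $\Lambda,\delta^{-1}\le\Gamma$, it follows that for all fixed $j$ and $s$

$$\|u^{\rm out}\|_s\le C\,\Gamma^{-j}\|u\|_{s'} .\tag{24}$$

Split all arguments of $B'$ in this way. Each non-zero term contains some $u_i^{\rm out}$. As $B'$ satisfies (22), the estimate (24) gives $B'=O(\Gamma^{-1})$. Hence $B_1$ is bounded, and

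$$\langle e,B_1(e,\dots,e)\rangle=q\chi^0(e)+O(\Gamma^{-1})\to1 .$$

Finally, $X^E$ is a first order operator with affine coefficients of size at most $C\Lambda^3$. Thus $|X^Eu|_s\le C|u|_{s+4}$, while $\lambda(X^Eu)=0$ by invariance. ∎

## 5. Restoration of the Symmetries

Let $W=U\otimes E$, with the diagonal action of $G$. By Lemma 2 it is a scale with basis $Y_a\otimes e_j$ and weights $w_a\nu_j$. Define an operation $T$ on $W$ by

$$\big\langle f_0\otimes u_0,\,T(f_1\otimes u_1,\dots,f_{q-1}\otimes u_{q-1})\big\rangle=\sum_\alpha\epsilon_\alpha(f_0,\dots,f_{q-1})\,\big\langle u_0,B_{y_\alpha}(u_1,\dots,u_{q-1})\big\rangle .\tag{25}$$

Here $y_\alpha$ are the components of (13). For the bracket, $q=M+1$ and $\epsilon_\alpha$ runs over the basis of $\bigwedge^{M+1}U$. For the product, $q=3$ and $\epsilon_\alpha$ runs over that of $S^3U$. The form (25) is totally antisymmetric in the first case and totally symmetric in the second.

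*Both operations are exactly $G$-equivariant.* The invariance of $dz$ and of the kernels gives $\chi_\eta(ku)=\chi_{\eta\circ k}(u)$. By (13), the polynomial map $u\mapsto\sum_\alpha\chi_{y_\alpha}(u)\epsilon_\alpha$ is therefore equivariant. So is its polarisation, which is the assertion.

*Both operations are bounded.* Since $y_\alpha=\mu_\alpha+\sigma_\alpha b_\alpha$,

$$T=\mu\otimes B_1+R,\qquad R=\sum_\alpha\sigma_\alpha\,\epsilon_\alpha\otimes B_{b_\alpha}.\tag{26}$$

The first term is a tensor product of bounded maps. A matrix element of $R$ with $U$-indices $a_0,\dots,a_{q-1}$ involves only the $\alpha$ formed from these indices. By (22), it is at most

$$C\sigma_\alpha\Gamma^{s'}\nu_{j_0}^{-s}(\nu_{j_1}\cdots\nu_{j_{q-1}})^{s'} .$$

There are two cases. If $|a_i|<n^2$ for all $i\ge1$, then $|\alpha|<n^2$, and $\sigma_\alpha\le\Gamma^{-n}$ by (11). Otherwise some input has weight $w_{a_i}\ge\Gamma$, while $\sigma_\alpha\le1$. As $w_{a_0}\le\Gamma^2$, in both cases

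$$\sigma_\alpha\Gamma^{s'}w_{a_0}^s\le C\,\Gamma^{-1}(w_{a_1}\cdots w_{a_{q-1}})^{s'+2s+1}.$$

Hence $R=O(\Gamma^{-1})$ by (6). The generator $X^W=X\otimes1+1\otimes X^E$ is bounded as well.

It remains to cut $W$ down to finite dimension and to place it inside $C^\infty$.

The compact group $G$ has a fixed point and an invariant Euclidean structure on $\mathbb R^N$. Take the Hermite functions belonging to these data. Let $Q_k$ be the orthogonal projection of $E$ onto the span of $(1,0)$ and those of degree at most $k$. It commutes with $G$.

For fixed $n$, an invertible affine substitution changes each norm $|\cdot|_s$ by at most a constant factor. Thus (16) and (17) give

$$\|(1-Q_k)u\|_s\le C_{n,s}\,k^{-1}\|u\|_{s'},$$

where $C_{n,s}$ may depend on $n$, but $s'$ does not. Choose $k=k(n)$ with $C_{n,s}/k\le1/n$ for all $s\le n$. Then $Q=1\otimes Q_{k(n)}$ is a $G$-equivariant orthogonal projection of finite rank on $W$, and

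$$1-Q=O(1/n).\tag{27}$$

List the basis vectors of $W$ in the order of their weights $\omega_1\le\omega_2\le\cdots$. The first $n-1$ are the $Y_a\otimes e$ with $a<n$, and for these $\omega_a=a$. Put

$$m(i)=i\quad(i<n),\qquad m(i)=i+\lceil\omega_i\rceil\quad(i\ge n).$$

The function $m$ is strictly increasing. Since $W$ is a scale, $\omega_i\le m(i)\le C\omega_i^k$ for a fixed $k$. Sending the $i$-th basis vector to $Y_{m(i)}$ therefore defines an isometric embedding $J:W\to C^\infty$ such that $J$ and $J^*$ are bounded. It satisfies $J(Y_a\otimes e)=Y_a$ for $a<n$.

Now define

$$V_n=JQW,\qquad P_n=JQJ^*,\qquad D_n(\xi)=JX^WJ^*|_{V_n},$$

$$[v_1,\dots,v_M]_n=JQ\,T(J^*v_1,\dots,J^*v_M).\tag{28}$$

Define $\circ_n$ in the same way, and let $G_n$ be the image of $G$ in $SO(V_n)$. Since $Q$ is orthogonal and equivariant, (a) and (b) hold.

All maps on the left of the arrows in (4) are bounded. By (6) and dominated convergence, (c) follows once their matrix elements in the basis $Y_a$ converge to the correct values. For fixed indices and large $n$, (26), (27) and Lemma 3 give

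$$\langle Y_{a_0},[P_nY_{a_1},\dots,P_nY_{a_M}]_n\rangle=\langle Y_{a_0},\{Y_{a_1},\dots,Y_{a_M}\}\rangle\,\langle e,B_1(e,\dots,e)\rangle+O(1/n),$$

which has the required limit. The product is treated in the same way, and $P_nY_a\to Y_a$ by (27). Finally $\langle e,X^Ee\rangle=0$, so

$$\langle Y_a,D_n(\xi)P_nY_{a'}\rangle=\langle Y_a,\xi_nY_{a'}\rangle+O(1/n)\to\langle Y_a,\xi Y_{a'}\rangle .$$

This proves the Theorem. ∎

## 6. The Gauss Constraints

The algebra $\mathfrak g_n$ is much larger than the image of $D_n$. One should therefore check that it neither leaves extra symmetries in the limit nor removes physical states when gauged. The product $\circ_n$ settles both points.

Suppose that $A_n\in\mathfrak g_n$ and that $A_nP_nf$ converges in $C^\infty$ for every $f$. By equicontinuity and (b), the limit is a skew-symmetric derivation of the pointwise product, that is, a divergence-free vector field. *The possible limits of the generators are thus exactly the elements of $\mathfrak X$.*

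Let $\mathcal C_n\subset V_n^{2d}$ be the set on which $K_n(A)=0$ for all $A\in\mathfrak g_n$. These constraints are first class and are preserved by the flow of $H_n$.

**Corollary.** *Every $C^\infty$-limit of points of $\mathcal C_n$ satisfies (2). Conversely, every solution $(x,p)$ of (2) for which $x:\Sigma\to\mathbb R^d$ is an embedding is such a limit.*

*Proof.* The first statement follows from $K_n(D_n(\xi))\to K(\xi)$.

For the converse, note that the set of limits is closed, by a diagonal argument. As $d>M$, arbitrarily small translations move $x(\Sigma)$ off the origin, and they preserve (2). We may therefore assume $0\notin x(\Sigma)$.

Condition (2) says that $\sum p_i\,dx_i$ pairs to zero with every closed $(M-1)$-form. Hence it equals $df$ for some function $f$. Extend $f$ from $x(\Sigma)$ to a smooth function $F$ on $\mathbb R^d$ that vanishes near $0$ and has normal derivative equal to the normal part of $p$. Then $p_i=(\partial_iF)(x)$.

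On a large ball, $F$ is a $C^\infty$-limit of polynomials without constant or linear terms. By closedness it suffices to treat such a polynomial. Replace each of its monomials $x_{i_1}\cdots x_{i_k}$ by

$$\big\langle x_{i_1},\,x_{i_2}\circ_n(x_{i_3}\circ_n\cdots)\big\rangle .$$

This gives a $G_n$-invariant function $I_n$ on $V_n^d$, so $(P_nx,\nabla I_n(P_nx))\in\mathcal C_n$. By (a), the gradient is a sum of nested products, each omitting one factor. By (c), it converges to $(\nabla F)(x)=p$. ∎

Finite transformations are recovered in $L^2$. Let $f_t$ solve $\dot f_t=-\xi_tf_t$ for a smooth path $\xi_t$ in $\mathfrak X$. Let $k_n(t)\in G_n$ solve $\dot k_n=-D_n(\xi_t)k_n$ with $k_n(0)=1$. Then

$$\|k_n(1)P_nf_0-P_nf_1\|\le\int_0^1\|D_n(\xi_t)P_nf_t-P_n\xi_tf_t\|\,dt\to0 .$$

The equations of motion converge too, since by (a) the force derived from (3) is a sum of double brackets. For convergent initial data, every time derivative at $t=0$ thus tends in $C^\infty$ to its continuum value. Convergence of the solutions over a fixed interval would need an additional stability estimate, which we have not proved.

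## 7. A Remark on the Fundamental Identity

The Theorem is consistent with the known rigidity results. The computation in [1, Section 4] assumes one generator for each lattice momentum, and structure constants that depend only on a determinant. The algebras (28) are not of that form. The theorem of [8] concerns formal deformations of a Lie bracket on a fixed space, and the $\mathfrak g_n$ are not such deformations.

For $M=2$, the matrix regularisation has a further property: the maps $[v,\cdot]$ are themselves derivations. Its analogue, that every map $[v_1,\dots,v_{M-1},\cdot]$ be a derivation, is the fundamental identity [15]. By (4), our brackets satisfy it in the limit. For $M>2$, no sequence of brackets with the properties (a) and (c) can satisfy it exactly.

This follows from a known classification [16]. For $M>2$, a finite dimensional $M$-algebra with the fundamental identity and a positive definite invariant metric is an orthogonal sum of an abelian ideal and simple ideals of dimension $M+1$. The associative algebra generated by the maps $[v_1,\dots,v_{M-1},\cdot]$ then satisfies the Amitsur–Levitzki identity of degree $2M+2$.

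By (4), the same identity would hold in the algebra generated by the maps $\{f_1,\dots,f_{M-1},\cdot\}$. In local volume preserving coordinates, these include $\partial_1$ and $\varphi^1\partial_2$. On functions $e^{\varphi^2}g(\varphi^1)$ those two operators generate the Weyl algebra, which satisfies no polynomial identity. For $M>2$, then, the fundamental identity has to be given up at finite $n$, although the gauge symmetry can be kept.

## References

[1] J. Hoppe; 'On M-Algebras, the Quantisation of Nambu-Mechanics, and Volume Preserving Diffeomorphisms'; Helv. Phys. Acta *70* (1997) 302, hep-th/9602020.

[2] Y. Nambu; Phys. Rev. *D7* (1973) 2405.

[3] J. Hoppe; MIT Ph.D. thesis, 1982.

[4] M. Bordemann, E. Meinrenken, M. Schlichenmaier; Comm. Math. Phys. *165* (1994) 281.

[5] M. Ashwinkumar, L. Schmidt, M.-C. Tan; 'Matrix Quantization of Classical Nambu Brackets and Super $p$-Branes'; arXiv:2103.06666.

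[6] H. Awata, M. Li, D. Minic, T. Yoneya; 'On the Quantization of Nambu Brackets'; hep-th/9906248.

[7] M. Artime, R. Blumenhagen, T. Raml; 'A Quantum-Mechanical Model for the M5-Brane'; arXiv:2609.25207.

[8] P. Lecomte, C. Roger; J. Differential Geom. *44* (1996) 529.

[9] J. Bochnak, M. Coste, M.-F. Roy; 'Real Algebraic Geometry'; Springer 1998, Chapter 14.

[10] J. Moser; Trans. Amer. Math. Soc. *120* (1965) 286.

[11] L. Bos, N. Levenberg, P. Milman, B.A. Taylor; 'Tangential Markov inequalities characterize algebraic submanifolds of $\mathbb R^N$'; Indiana Univ. Math. J. *44* (1995) 115.

[12] N. Sasakura; 'Canonical Tensor Model with Local Time and its Uniqueness'; arXiv:1302.5464.

[13] D. Pavlov, P. Mullen, Y. Tong, E. Kanso, J.E. Marsden, M. Desbrun; Physica *D240* (2011) 443. R. Roy-Chowdhury, M.S. Nabizadeh, O. Gross, A. Gruber, A. Chern; 'Vakonomic Fluids'; arXiv:2607.18312.

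[14] R. McWeeny; Rev. Mod. Phys. *32* (1960) 335.

[15] V.T. Filippov; Sibirsk. Mat. Zh. *26*, no. 6 (1985) 126. L. Takhtajan; Comm. Math. Phys. *160* (1994) 295.

[16] P.-A. Nagy; arXiv:0712.1398. G. Papadopoulos; Class. Quantum Grav. *25* (2008) 142002. J. Figueroa-O'Farrill; 'Metric Lie $n$-algebras and double extensions'; arXiv:0806.3534.
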